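\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ee}{\varepsilon}

\title{\bf Optimal Gevrey classes and exact lifespans for the linearised hyperbolic Prandtl system on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the growth rate of high tangential frequencies in the hyperbolic Prandtl system on a strip, linearised around an arbitrary shear flow $U\in W^{3,\infty}(0,1)$. The system is well-posed in the Gevrey class 3 unless $U(1)=0\neq U'(1)$. In that case the optimal class is 2, so the Gevrey-3 theorem of De Anna, Kortum and Scrobogna needs an additional hypothesis. In both cases we find the exact lifespan, and we prove ill-posedness in all larger Gevrey classes whenever this lifespan is finite. We also go beyond the class 3. Under a sign condition at the upper wall, flows with simple zeros are well-posed with a finite loss of derivatives, and zeros of order $n$ lead to the class $n+1$. Every integer $m\geq2$ is the optimal Gevrey index of some polynomial flow.
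\end{abstract}

\section{Introduction}

This paper asks how much tangential regularity is needed to solve the linearised hyperbolic Prandtl system
\begin{equation}\label{LHP}
\left\{\begin{alignedat}{2}
&(\partial_t+1)\big(\partial_tu+U\partial_xu+vU'\big)-\partial_y^2u=0,\qquad&&(0,T)\times\mathbb T\times(0,1),\\
&\partial_xu+\partial_yv=0,&&(0,T)\times\mathbb T\times(0,1),\\
&(u,\partial_tu)|_{t=0}=(u_{\rm in},u_{t,\rm in}),&&\mathbb T\times(0,1),\\
&u|_{y=0,1}=0,\quad v|_{y=0}=0,&&(0,T)\times\mathbb T.
\end{alignedat}\right.
\end{equation}
The shear flow $U=U(y)$ is real and belongs to $W^{3,\infty}(0,1)$. There is no pressure, and $v$ is free at $y=1$. This is the problem studied by De Anna, Kortum and Scrobogna \cite{DKS23}, whose solutions take values in $H^1_0(0,1)$. We show that the answer is governed by the multiple zeros of $U$ and by the two numbers $U(1)$ and $U'(1)$.

\subsection{The Gevrey classes 2 and 3}

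For the classical Prandtl equations, G\'erard-Varet and Dormy \cite{GD10} found an instability of order $|k|^{1/2}$ in the tangential frequency $k$, located at a non-degenerate critical point of the flow. Dietert and G\'erard-Varet \cite{DG19} proved well-posedness in the Gevrey class 2 without structural assumptions. Monotone flows are well-posed in Sobolev spaces \cite{AWXY15,MW15}. Ill-posedness in a Gevrey class is harder to reach, since it requires growth over longer times. De Anna and Kortum \cite{DK26} recently obtained it in the class 4, for the linearisation around time-dependent shear flows that are initially quadratic near a critical point.

The factor $\partial_t+1$ in \eqref{LHP} comes from Cattaneo's law. Nonlinear versions of the model were solved in Gevrey classes of index at most 2 in \cite{LX21,LYZ24}. For \eqref{LHP}, the main theorem of \cite{DKS23} asserts well-posedness in the class 3 for every $U\in W^{3,\infty}$. The lifespan given there grows logarithmically with the radius of the data, and is infinite if $U''=0$. In \cite{DKS24} the same authors considered the half-line and a flow with $U(a)=U'(a)=0\neq U''(a)$. They obtained growth of order $|k|^{1/3}$ up to times of order $|k|^{-1/3}\log|k|$, and hence ill-posedness in Sobolev spaces. They point out that this does not give ill-posedness in the Gevrey classes $m>3$.

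\subsection{Preliminaries and statement of the main results}

Let $\mathcal X=H^1_0(0,1)\times L^2(0,1)$, with $\|(u,\tilde u)\|^2=\|u'\|_{L^2}^2+\|\tilde u\|_{L^2}^2$. The Fourier modes $X_k=(u_k,(\partial_t+1)u_k)$ of a solution satisfy $\partial_tX_k=\mathcal B_kX_k$, where
\begin{equation}\label{generator}
\mathcal B_k(u,\tilde u)=\Big(\tilde u-u,\ u''-ikU\tilde u+ikU'\int_0^y\tilde u\Big),\qquad (u,\tilde u)\in(H^2\cap H^1_0)\times H^1_0 .
\end{equation}
This is a bounded perturbation of the wave operator, and it is dissipative once the integral term is removed. Hence $\mathcal B_k$ has compact resolvent and generates a semigroup with $\|S_k(t)\|\leq e^{C|k|t}$. The modes of any weak solution with finite energy are $S_k(t)X_k(0)$, so uniqueness is automatic. As in \cite{DKS23}, the Gevrey space $\mathcal G^m_\sigma$ is defined by the norm $\sup_ke^{\sigma|k|^{1/m}}\|X_k\|$.

\begin{definition}\label{def:growth}
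Let $m\geq2$ and $\gamma\geq0$. The flow $U$ has \emph{growth $(m,\gamma)$} if the following holds.
\begin{enumerate}[(a)]
\item For every $\ee>0$ and all sufficiently large $|k|$,
\[
\|S_k(t)\|\leq\exp\big\{\big(\ee+(\gamma+\ee)t\big)|k|^{1/m}\big\}\qquad\text{for all }t\geq0 .
\]
\item If $\gamma>0$, then $\mathcal B_k$ has eigenvalues $\lambda_k$ with $|k|^{-1/m}\Re\lambda_k\to\gamma$ as $|k|\to\infty$.
\end{enumerate}
\end{definition}

Two universal constants enter the result. Let $\Ai_1(z)=\frac13-\int_0^z\Ai=\int_z^{+\infty}\Ai$ be the primitive of the Airy function, and let $\mathcal Z$ be the set of its zeros with $\Im z>0$. We set
\[
\mathsf c_2=\max_{z\in\mathcal Z}\Re\big(e^{-i\pi/4}z^{3/4}\big),\qquad \mathsf c_3=\max_{z\in\mathcal Z}\Im z .
\]
Both maxima exist and are positive, by Lemma \ref{lem:airy}.

\begin{theorem}\label{thm:main}
Let $U\in W^{3,\infty}(0,1)$.
\begin{enumerate}[(i)]
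\item If $U(1)=0\neq U'(1)$, then $U$ has growth $\big(2,\mathsf c_2|U'(1)|^{1/2}\big)$.
\item In every other case $U$ has growth $\big(3,\max\{\gamma_{\rm int},\gamma_{\rm wall}\}\big)$, where
\[
\gamma_{\rm int}=\frac{\sqrt3}{2}\max_{\substack{0<a<1\\U(a)=U'(a)=0}}\Big|\frac{U''(a)}2\Big|^{1/3},\qquad
\gamma_{\rm wall}=\begin{cases}\mathsf c_3\,|U'(1)|^{2/3}|U(1)|^{-1/3}&\text{if }U(1)U'(1)<0,\\0&\text{otherwise,}\end{cases}
\]
and the maximum over the empty set is $0$.
\end{enumerate}
\end{theorem}

For the Cauchy problem, this has the following meaning.

\begin{corollary}\label{cor:cauchy}
Let $U$ have growth $(m,\gamma)$, and let $\sigma>0$.
\begin{enumerate}[(i)]
\item Every datum in $\mathcal G^m_\sigma$ generates a unique solution of \eqref{LHP} up to the time $T_\sigma=\sigma/\gamma\in(0,+\infty]$. For $T<T_\sigma$ and $0<\sigma'<\sigma-\gamma T$, the solution map is bounded from $\mathcal G^m_\sigma$ to $L^\infty(0,T;\mathcal G^m_{\sigma'})$.
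\item If $\gamma>0$, there is a real datum in $\mathcal G^m_\sigma$ whose solution has radius exactly $\sigma-\gamma t$ for $t<T_\sigma$, and whose modes are unbounded in $k$ for every $t>T_\sigma$.
\item If $\gamma>0$, there is a real datum that lies in $\mathcal G^{m'}_{\sigma'}$ for all $m'>m$ and $\sigma'>0$, and whose modes grow faster than any power of $|k|$ at every $t>0$. It generates no solution in $H^r(\mathbb T;\mathcal X)$, for any $r\in\mathbb R$ and on any time interval.
\end{enumerate}
\end{corollary}

When the upper wall is stable, one can often do better than the class 3.

\begin{theorem}\label{thm:beyond}
Let $U\in W^{3,\infty}(0,1)$ satisfy $U(1)U'(1)>0$ or $U'(1)=0$.
\begin{enumerate}[(i)]
\item If $U$ and $U'$ have no common zero in $[0,1]$, then $\|S_k(t)\|\leq(2+|k|)^{C(1+t)}$ for all $k$ and $t\geq0$. Thus \eqref{LHP} is globally well-posed for data that are smooth in $x$, with a finite loss of derivatives on bounded time intervals.
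\item Let $U\in C^\infty([0,1])$ have only zeros of finite order, and let $n\geq2$ be the least order of a multiple zero. Then $U$ has growth $(n+1,\gamma)$, with $\gamma$ given by \eqref{gamma-n}. We have $\gamma>0$ if $n$ is even and a zero of order $n$ lies in $(0,1)$, or if $n\geq3$ and $y=0$ is a zero of order $n$.
\end{enumerate}
\end{theorem}

\subsection{Novelty and implications}

The following examples show the range of behaviours.
\begin{center}
\begin{tabular}{l|ccccc}
$U(y)$&$1-y$&$2-y$&$(y-\frac12)^2$&$y^n$, $n\geq3$&$y$\\\hline
optimal Gevrey index&$2$&$3$&$3$&$n+1$&finite loss of derivatives\\
lifespan&$\sigma/\mathsf c_2$&$\sigma/\mathsf c_3$&$2\sigma/\sqrt3$&finite, linear in $\sigma$&$+\infty$
\end{tabular}
\end{center}

The first two columns show that the main theorem of \cite{DKS23} is not correct as stated. For both flows it predicts global well-posedness in the class 3. The gap lies in the energy identity for $\partial_y\psi_k$ in \cite[Section 2.6]{DKS23}. It omits a boundary term containing $\partial_y^2\psi_k(t,1)=-\int_0^1u_k\,dy$, and this integral need not vanish, because $v$ is free at $y=1$. Theorem \ref{thm:main} gives the necessary and sufficient condition for Gevrey-3 well-posedness. It also replaces the radius and the lifespan of \cite{DKS23} with the optimal ones. The third column settles, on the strip, the question left open in \cite{DKS24}. We obtain exact eigenvalues, and $U$ need not be quadratic near its zero.

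Several ingredients are borrowed. The substitution in Lemma \ref{lem:critical} is due to Dietert and G\'erard-Varet \cite{DG19} and was adapted to \eqref{LHP} in \cite{DKS23}; we change its boundary conditions and add weights. The unknown $(u/U')'$ of Lemma \ref{lem:monotone} comes from \cite{AWXY15,MW15}. The unstable mode at a double zero is that of \cite{GD10,DKS24}, and the link between quadratic flows and Kummer functions is in \cite{DK25}. The zeros of $\Ai_1$ are classical in the stability theory of Couette flow \cite{Wa53,Ro73}. There they produce damped modes, whereas Cattaneo's law moves some of them into the unstable half-plane.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:beyond}}

We estimate the resolvent of $\mathcal B_k$. The equation transmits information downwards only with exponential damping. An exponential weight therefore allows us to invert it near each point of $[0,1]$ separately. The proof is organised as follows.
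\begin{itemize}
\item Section \ref{sec:resolvent} reduces the problem to a third-order ordinary differential equation.
\item Section \ref{sec:gluing} glues local inverses of this equation.
\item Section \ref{sec:energy} builds local inverses by energy estimates.
\item Sections \ref{sec:wall} and \ref{sec:zeros} treat the two sources of instability: the upper wall and the multiple zeros.
\item Section \ref{sec:end} combines these results.
\end{itemize}
Replacing $k$ by $-k$, or $U$ by $-U$, conjugates $\mathcal B_k$. We may thus assume $k\geq1$ and $U'(1)\geq0$. The constants $c,C>0$ and the exponents $N$ may change from line to line, but never depend on $k$ or on the spectral parameter $\lambda$.

\subsection{The stream function and the resolvent}\label{sec:resolvent}

We write
\[
\lambda=s+i\omega,\qquad p=\lambda+1,\qquad q=\lambda+ikU,\qquad Q=pq,\qquad A=-\partial_y^2+Q .
\]
With $\Phi=\int_0^yu$, the equation $(\lambda-\mathcal B_k)(u,\tilde u)=(f,g)$ is equivalent to $\tilde u=pu-f$ and
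\begin{equation}\label{BVP}
L\Phi:=-\Phi'''+Q\Phi'-Q'\Phi=F,\qquad \Phi(0)=\Phi'(0)=\Phi'(1)=0,
\end{equation}
where $F=g+qf-ikU'\int_0^yf$. Part (b) of the next lemma is a quantitative Gearhart--Pr\"uss theorem, cf.~\cite{HS10}.

\begin{lemma}\label{lem:GP}
\begin{enumerate}[(a)]
\item There is $C_0$ such that $\|(\lambda-\mathcal B_k)^{-1}\|\leq C$ for $s\geq1$ and $|\lambda|\geq C_0k^2$.
\item If $\|(\lambda-\mathcal B_k)^{-1}\|\leq P$ for all $s\geq s_0$, where $P,s_0\geq1$, then $\|S_k(t)\|\leq CkPe^{s_0t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(\lambda-\mathcal B_k)X=Y$ with $X=(u,\tilde u)$. Dissipativity gives $\|X\|\leq\|Y\|+Ck\|\int_0^y\tilde u\|_{L^2}$. The second equation gives $\|u''\|_{L^2}\leq C(|\lambda|\|X\|+\|Y\|)$, hence $|u'(0)|\leq C(|\lambda|^{1/2}\|X\|+\|Y\|)$ by interpolation. Integrating the same equation from $0$ to $y$, we get
\[
|\lambda|\,\Big\|\int_0^y\tilde u\Big\|_{L^2}\leq C(|\lambda|^{1/2}+k)\|X\|+C\|Y\| .
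\]
For large $C_0$ this yields $\|X\|\leq C\|Y\|$. This suffices, because $\mathcal B_k$ has compact resolvent.

(b) Let $X(t)=S_k(t)X_0$ and $\chi(t)=\min\{kt,1\}$. The Laplace transform of $\chi X$ is $(\lambda-\mathcal B_k)^{-1}$ applied to that of $\chi'X$. The Paley--Wiener theorem gives $\int_0^\infty e^{-2s_0t}\|\chi X\|^2dt\leq CP^2k\|X_0\|^2$. For $t\geq2/k$ we conclude with $\|X(t)\|^2\leq Ck\int_{t-1/k}^t\|X\|^2$. Smaller times are trivial.
\end{proof}

\subsection{Gluing local inverses}\label{sec:gluing}

On an interval we use the norms $\|f\|_b=\|e^{-by}f\|_{L^2}$ and $\|f\|_{2,b}=\|f\|_b+\|f'\|_b+\|f''\|_b$. If $\psi$ vanishes at the left endpoint and $\phi>0$ satisfies $|\phi'|\leq b\phi/2$, an integration by parts gives
\begin{equation}\label{poincare}
\|\phi\psi\|_b\leq 2b^{-1}\|\phi\psi'\|_b .
\end{equation}
Let $\theta_0\leq1/12$ be a small absolute constant, fixed in Lemma \ref{lem:energy}. We consider sequences $\beta=\beta_k\to\infty$ and sets
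\[
\Sigma_k\subset\{\lambda:\ s\geq\beta/\theta_0,\ |\lambda|\leq C_0k^2\}.
\]

\begin{definition}
A point $a\in[0,1]$ is \emph{regular} on $(\Sigma_k)$ if there are an interval $I\ni a$, relatively open in $[0,1]$, and an exponent $N$ with the following property. For large $k$ and $\lambda\in\Sigma_k$ there is a linear map $R_I:L^2(I)\to H^3(I)$ such that $LR_IF=F$, the function $R_IF$ satisfies those boundary conditions in \eqref{BVP} that are posed at points of $I$, and
\[
\|R_IF\|_{2,b}\leq k^N\|F\|_b\qquad\text{for }b\in\{\beta,2\beta,3\beta\}.
\]
\end{definition}

One may always shrink $I$, by extending $F$ by zero. A point that is regular on two families is therefore regular on their union.

\begin{lemma}\label{lem:glue}
Suppose that every point is regular and that $\beta\geq K\log k$, where $K$ is large in terms of the intervals and exponents above. Then the following holds for large $k$.
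\begin{enumerate}[(a)]
\item $\Sigma_k$ contains no eigenvalue, and $\|L^{-1}F\|_{2,2\beta}\leq k^N\|F\|_{2\beta}$ on $\Sigma_k$.
\item If $\Sigma_k=\{s\geq s_k,\ |\lambda|\leq C_0k^2\}$, then $\|S_k(t)\|\leq k^Ne^{2\beta+s_kt}$.
\item Let $\beta/\log k\to\infty$, and fix a point $a$ with its local inverse $R_I$. There are $c>0$ and a neighbourhood $I'\subset I$ of $a$ such that $\|1_{I'}(L^{-1}-R_I)F\|_{2\beta}\leq e^{-c\beta}\|F\|_{2\beta}$ whenever $F$ is supported in $I'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a finite cover by intervals $I_j$ and a subordinate partition of unity $\chi_j$. For (c), we include $I$ in the cover and let its cut-off equal $1$ on $I'$. Let $[y_j',y_j'']\subset I_j$ contain the support of $\chi_j$. Choose $d>0$ and smooth functions $\tilde\chi_j$ supported in $I_j$, constant near each wall, and equal to $1$ within distance $d$ of $[y_j',y_j'']$. The operator $\mathcal R=\sum\tilde\chi_jR_{I_j}\chi_j$ produces functions that satisfy the boundary conditions, and
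\[
L\mathcal R=1+\mathcal K,\qquad \mathcal KF=\sum G_j,\qquad G_j=[L,\tilde\chi_j]R_{I_j}\chi_jF .
\]
The commutators have order two and coefficients $O(k^4)$, and $G_j=0$ on $(y_j'-d,y_j''+d)$. Above this interval we use the bound with $b=\beta$:
\[
\|1_{y\geq y_j''+d}\,G_j\|_{2\beta}\leq e^{-\beta(y_j''+d)}k^N\|\chi_jF\|_\beta\leq k^Ne^{-\beta d}\|F\|_{2\beta}.
\]
Below it, the bound with $b=3\beta$ gives the same estimate. Thus $\mathcal K$ has norm at most $k^Ne^{-\beta d}\leq\frac12$, and $\mathcal R(1+\mathcal K)^{-1}$ is a right inverse of $L$. Then $\lambda-\mathcal B_k$ is onto, hence invertible. This proves (a) and (c). Removing the weight costs a factor $e^{2\beta}$, so (b) follows from Lemma \ref{lem:GP}.
\end{proof}

\subsection{Local inverses from energy estimates}\label{sec:energy}

We begin with the second-order operator $A$. The next lemma also allows $p=\lambda$, a case needed in Section \ref{sec:zeros}.

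\begin{lemma}\label{lem:energy}
Let $s>0$, $p\in\{\lambda,\lambda+1\}$, $W\in\{0,U\}$, $M\geq|p|$ and $\rho=(M^2+k^2W^2)^{1/2}$. Assume that $0\leq b\leq3\theta_0s$ and that $k|W'|\leq3\theta_0s\rho$ on a bounded interval. If $w\in H^2$, and $w$ or $w'$ vanishes at each endpoint, then
\[
\|\rho^{j+1}w\|_b+\frac{M^{1/2}}{|p|}\|\rho^{j+1/2}w'\|_b\leq\frac{CM}{s|p|}\|\rho^jAw\|_b,\qquad j=0,1,
\]
with an absolute constant $C$. In particular, $A$ is invertible with these boundary conditions.
\end{lemma}
\begin{proof}
Let $\phi=e^{-2by}\rho^{2j+1}$ and $B=\bar p\big(1-\frac{is}{2|p|}\frac{kW}\rho\big)$. Since $|\omega|\leq|p|$ and $k|W|\leq\rho$, we have $\Re B\geq s/2$ and
\[
\Re(BQ)=|p|^2\Big(s+\frac s{2|p|}\frac{kW}\rho(\omega+kU)\Big)\geq\frac{s|p|}2\Big(|p|+\frac{k^2W^2}\rho\Big)\geq\frac{s|p|^2\rho}{2M}.
\]
Moreover $|(B\phi)'|\leq C\theta_0s|p|\phi$. We multiply $Aw$ by $B\phi\bar w$, integrate by parts and take the real part. For small $\theta_0$ the term $(B\phi)'w'\bar w$ is absorbed, since $\rho\geq M$. We obtain
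\[
s\int\phi\Big(|w'|^2+\frac{|p|^2\rho}M|w|^2\Big)\leq C|p|\int\phi\,|Aw||w|,
\]
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:critical}
A point $a\in[0,1]$ with $U'(a)=0$ is regular in each of the following cases, where $\ee>0$ is arbitrary:
\begin{enumerate}[(a)]
\item $U(a)\neq0$;
\item $s\geq\ee k^{1/2}$ on $\Sigma_k$, or $U''(a)=0$ and $s\geq\ee k^{1/3}$ on $\Sigma_k$;
\item $a$ is a zero of order $n\geq2$, $U\in W^{n+1,\infty}$, and $\beta(|p|/k)^{1/n}\geq C_1$ on $\Sigma_k$, with $C_1=C_1(U)$ large.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $M=|p|$, with $W=U$ in cases (a), (c) and $W=0$ in case (b). Let $\eta$ be a small absolute constant. We claim that, on a small interval $I$ around $a$ and for large $k$,
\begin{equation}\label{small}
k|W'|\leq\eta\beta\rho,\qquad |p|\,k\big(|U''|+\beta^{-1}|U'''|\big)\leq\eta s^2\rho^2 .
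\end{equation}
In case (a) this follows from $\rho\geq\max\{|p|,ck\}$. In case (b) it follows from $\rho=|p|\geq s$ and the continuity of $U''$. In case (c), let $d=(|p|/k)^{1/n}+|y-a|$, so that $\rho\geq ckd^n$ and $d^{-1}\leq\beta/C_1$. Then $k|U'|/\rho\leq Cd^{-1}$, $k|U''|/\rho\leq Cd^{-2}$ and $k|U'''|/\rho\leq C(d^{-2}+d^{-3})$. This gives \eqref{small}, because $|p|\leq\rho$ and $\beta\leq s$.

Let $y_0<y_1$ be the endpoints of $I$. For $G\in L^2(I)$ we solve
\[
Af=G,\quad f(y_0)=f(y_1)=0;\qquad Aw=f,\quad w'(y_0)=w(y_1)=0;\qquad \psi=\int_{y_0}^yw,
\]
and set $\Phi=A\psi=Q\psi-w'$. Then $\Phi'=f+Q'\psi$, and therefore
\[
L\Phi=A(f+Q'\psi)-Q'A\psi=G-\mathcal TG,\qquad \mathcal TG:=2Q''w+Q'''\psi .
\]
We have $\Phi(y_0)=\Phi'(y_0)=0$. If $a=1$, then also $\Phi'(1)=Q'(1)\psi(1)=0$. Lemma \ref{lem:energy} and \eqref{poincare} yield
\[
\|\rho^2w\|_b+\beta\|\rho^2\psi\|_b\leq Cs^{-1}\|\rho f\|_b\leq Cs^{-2}\|G\|_b .
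\]
By \eqref{small}, $\|\mathcal TG\|_b\leq C\eta\|G\|_b\leq\frac12\|G\|_b$. We take $G=(1-\mathcal T)^{-1}F$ and $R_IF=\Phi$. Lemma \ref{lem:energy} also bounds $f'$ and $w'$, so $\|\Phi\|_{2,b}\leq k^N\|F\|_b$.
\end{proof}

Where $U'\neq0$, we use the unknowns $h=\Phi'/U'$, $\Omega=h'$ and $\Theta=\Phi'''/U'$. They satisfy
\begin{equation}\label{MW}
\Theta=\Omega'+a_1\Omega+a_2h,\qquad \frac{L\Phi}{U'}=Qh-\Theta-ikp\,\Phi,\qquad\Big(\frac{L\Phi}{U'}\Big)'=Q\Omega-\Theta',
\end{equation}
with the bounded coefficients $a_1=2U''/U'$ and $a_2=U'''/U'$.

\begin{lemma}\label{lem:monotone}
Let $U'\neq0$ on $[y_0,y_1]$. For large $k$ and $\lambda\in\Sigma_k$ there is a linear map $F\mapsto\Phi\in H^3(y_0,y_1)$ with $L\Phi=F$, $\Phi(y_0)=\Phi'(y_0)=0$ and $\|\Phi\|_{2,b}\leq C\|F\|_b$ for $\beta\leq b\leq3\beta$. In particular, every $a\in[0,1)$ with $U'(a)\neq0$ is regular.
\end{lemma}
\begin{proof}
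We seek $\Omega$ in $\mathcal V=\{\varphi\in H^1:\varphi(y_1)=0\}$ such that, with $h=\int_{y_0}^y\Omega$ and $\Theta=\Omega'+a_1\Omega+a_2h$,
\[
\int\big(\Theta+F/U'\big)\bar\varphi'+Q\Omega\bar\varphi=0\qquad\text{for all }\varphi\in\mathcal V.
\]
Take $\varphi=pe^{-2by}\Omega$ and let $e=\|\Omega'\|_b^2+|p|^2\|\Omega\|_b^2$. Using \eqref{poincare} and $b\leq|p|$, the real part gives
\[
s\,e\leq(b+C)e+C|p|\,\|F\|_b\,e^{1/2}.
\]
Since $b\leq s/4$ and $s\to\infty$, the Lax--Milgram theorem provides a unique solution, and $\|\Omega\|_b\leq C\|F\|_b$. The weak formulation says that $(\Theta+F/U')'=Q\Omega$ and $(\Theta+F/U')(y_0)=0$. Set $\Phi=\int_{y_0}^yU'h$. By \eqref{MW}, the function $(L\Phi-F)/U'$ is constant and vanishes at $y_0$.
\end{proof}

\subsection{The upper wall}\label{sec:wall}

In this section $U'(1)>0$. Lemma \ref{lem:monotone} does not provide the condition $\Phi'(1)=0$, which we restore with a homogeneous solution. This solution is described by
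\[
\mathbf a(z)=\big(\Ai_1(z),\Ai(z),-\Ai'(z)\big).
\]
We write $\zeta=\frac23z^{3/2}$, $\mathrm j=e^{2\pi i/3}$ and $D_c=\{|\arg z|\leq5\pi/6\}\cup\{\Im z\geq c\}$. The standard formulas for Airy functions used below are in \cite[Chapter 9]{DLMF}.

\begin{lemma}\label{lem:airy}
For every $c>0$, as $z\to\infty$ in $D_c$, we have componentwise
\begin{equation}\label{airy-asym}
\mathbf a(z)\sim\frac{e^{-\zeta}}{2\sqrt\pi}\big(z^{-3/4},z^{-1/4},z^{1/4}\big).
\end{equation}
The function $\Ai_1$ has infinitely many zeros. None is real, and none lies in the closed sector $|\arg z|\leq2\pi/3$. The constants $\mathsf c_2$ and $\mathsf c_3$ are well defined and positive.
\end{lemma}
\begin{proof}
Formula \eqref{airy-asym} is classical for $|\arg z|\leq5\pi/6$. In the rest of $D_c$ we have $-\Re\zeta\geq c'|z|^{1/2}$, and it follows from the identity $\Ai_1(z)+\Ai_1(\mathrm jz)+\Ai_1(\mathrm j^2z)=1$ and its derivatives. Since $\Ai_1$ is entire of the non-integer order $3/2$, it has infinitely many zeros.

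On the real line $u=\Ai_1$ solves $u''=xu+\int_x^\infty u$. If $u(x_0)=0$, we multiply by $u'$ and integrate over $(x_0,\infty)$. This gives $-u'(x_0)^2=\int_{x_0}^\infty u^2$, which is impossible.

For $x\geq0$, the connection formula gives $\Ai_1(\mathrm j^{\pm1}x)=\frac13+\frac12\int_0^x(\Ai\mp i\Bi)$, and $\zeta$ is real on these two rays. Hence $\Re(e^\zeta\Ai_1)>0$ on the boundary of the sector. This harmonic function tends to zero at infinity, so it is positive throughout.

Thus $\mathcal Z$ is infinite and lies in $\{2\pi/3<\arg z<\pi\}$. By \eqref{airy-asym}, $\Im z\to0$ as $z\to\infty$ in $\mathcal Z$. Finally, on $\mathcal Z$,
\[
0<\Re(e^{-i\pi/4}z^{3/4})=|z|^{3/4}\sin\big(\tfrac34(\pi-\arg z)\big)\leq C|z|^{-1/4}\Im z .\qedhere
\]
\end{proof}

With principal branches, we define
\begin{equation}\label{kappa}
\kappa=e^{-i\pi/6}\big(kU'(1)p\big)^{1/3},\qquad z(y)=\frac{Q(y)}{\kappa^2}=e^{i\pi/3}\big(kU'(1)\big)^{-2/3}p^{1/3}q(y).
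\end{equation}
For a fixed $\ee>0$ and a large $s_*=s_*(U)$, we restrict ourselves to $|\lambda|\leq C_0k^2$ and
\begin{equation}\label{range}
s\geq s_*\ \text{ if }U(1)>0,\qquad s\geq\ee k^{1/3}\ \text{ if }U(1)<0,\qquad s\geq\ee k^{1/2}\ \text{ if }U(1)=0 .
\end{equation}

\begin{lemma}\label{lem:wall}
For every sufficiently large $R$ and every $\eta>0$ there is $\delta>0$ with the following property. For large $k$ and $\lambda$ as in \eqref{range}, the equation $L\Psi=0$ has a solution on $[1-\delta,1]$ such that
\begin{equation}\label{decay}
|\Psi|+|\Psi'|+|\Psi''|\leq k^Ne^{-s(1-y)} .
\end{equation}
If $|z(1)|>R$, then $\Psi'(1)=1$. If $|z(1)|\leq R$, then
\begin{equation}\label{trace}
\big|\kappa\Psi'(1)-\Ai_1(z(1))\big|+\big|\Psi''(1)-\Ai(z(1))\big|\leq\eta .
\end{equation}
\end{lemma}
\begin{proof}
We work on $[1-2\delta,1]$ with the system
\begin{equation}\label{system}
h'=\Omega,\qquad\Omega'=\Theta-a_1\Omega-a_2h,\qquad\Theta'=Q\Omega .
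\end{equation}
Each solution gives $\Psi=(Qh-\Theta)/(ikp)$ with $\Psi'=U'h$ and $L\Psi=0$.

\emph{Step 1: the path $z(y)$.} We have $z'=-\kappa\nu$, where $\nu=U'/U'(1)=1+O(\delta)$. Thus $z$ moves along a straight line. Also $|\kappa|\geq ck^{1/3}$, $\arg\kappa\in(-\pi/3,0)$ and
\[
\arg z=\tfrac\pi3+\tfrac13\arg p+\arg q\in(-\pi/3,\pi).
\]
Let $\mu=\sqrt Q=\kappa\sqrt z$ and $g=Q'/(4Q)=ikU'/(4q)$, so that $|g|\leq C|\mu||z|^{-3/2}$. The inequality $2\cos\frac{x+x'}2\geq\cos x+\cos x'$, applied to the arguments of $p$ and $q$, gives
\begin{equation}\label{remu}
\Re\mu\geq\frac{s|\mu|}2\Big(\frac1{|p|}+\frac1{|q|}\Big)\geq s .
\end{equation}
One of the following three alternatives holds:
\[
\text{(A)}\ \ |q|\geq ck\text{ on }[1-2\delta,1],\qquad\text{(B)}\ \ s|\kappa|\geq ck,\qquad\text{(C)}\ \ \omega\leq0 .
\]
Indeed, if $U(1)>0$, then $\omega>0$ implies (A). If $U(1)<0$, then $\omega\leq k|U(1)|/2$ implies (A), and otherwise $|\kappa|\geq ck^{2/3}$ gives (B). If $U(1)=0$, then $|\kappa|\geq ck^{1/2}$ gives (B). We claim that, for large $R$,
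\begin{equation}\label{order}
3\Re g\leq\Re\mu\qquad\text{wherever }|z|\geq R .
\end{equation}
In case (A), $|g|\leq C\leq s_*/3$. In case (B), \eqref{remu} gives $\Re\mu\geq ck|z|^{1/2}/|q|$. In case (C), either $\Im q\leq0$ and $\Re g\leq0$, or $|\arg Q|\leq\pi/2$ and $\Re\mu\geq|\mu|/\sqrt2$. This proves \eqref{order}.

In case (A) we also have $|z|\geq ck^{1/3}$. In the other two cases the path lies in a fixed set $D_c$. For (C) this holds because $\arg z\leq5\pi/6$. For (B) it holds because
\[
|z|(\pi-\arg z)\geq|z|\,s/|q|=s|\kappa|/(kU'(1))\geq c .
\]

\emph{Step 2: the region $|z|\geq R$.} Put $X_\pm=\Theta+(g\pm\mu)\Omega$ and $X_0=Qh-\Theta-4g\Omega$. The size of $X=(X_+,X_0,X_-)$ is comparable to $|Qh|+|\mu\Omega|+|\Theta|$. Since $\mu'=2g\mu$, system \eqref{system} becomes
\begin{align*}
X_\pm'&=(g\pm\mu)X_\pm+(g'-g^2)\Omega-(g\pm\mu)(a_1\Omega+a_2h),\\
X_0'&=4gX_0+(16g^2-4g')\Omega+4g(a_1\Omega+a_2h).
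\end{align*}
Here $g'=gU''/U'-4g^2$. Hence $\tilde X=Xe^{-\int(\mu+g)}$ solves
\[
\tilde X'=\big(\diag(0,3g-\mu,-2\mu)+\mathcal E\big)\tilde X,\qquad|\mathcal E|\leq C\big(1+|\kappa||z|^{-5/2}\big).
\]
The diagonal entries have non-positive real parts, and $\int|\mathcal E|\leq C(\delta+R^{-3/2})$. Let $\vartheta=(|X_0|+|X_-|)/|X_+|$. Suppose that $|z|\geq R$ on $[y',y]$ and $\vartheta(y')\leq1$. Duhamel's formula and \eqref{remu} give
\begin{equation}\label{cone}
\vartheta(y)\leq2\vartheta(y')+C(\delta+R^{-3/2}),\qquad|X_+(y)|\geq\frac12\Big|\frac{Q(y)}{Q(y')}\Big|^{1/4}e^{s(y-y')}|X_+(y')| .
\end{equation}

Let $y_*$ minimise $|z|$ on $[1-2\delta,1]$. Set $y_0=1-2\delta$ if $y_*\geq1-3\delta/2$, and $y_0=1-\delta$ otherwise. Then $|z(y_0)|\geq|\kappa|\delta/4$. We select the solution with $X(y_0)=(1,0,0)$.

\emph{Step 3: the region $|z|\leq R$.} If the path meets this region for $y\in[y_0,1]$, it does so on an interval $[y_1,y_2]$ with $y_1>y_0$. Let $\mathbf b=(\kappa h,\Omega,\Theta/\kappa)$. We claim that, given $R$ and $\eta'>0$, for small $\delta$ and large $k$ a constant multiple of $\mathbf b$ lies within $\eta'$ of $\mathbf a(z)$ on $[y_1,y_2]$.

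Otherwise there is a sequence of counterexamples with $\delta\to0$ and $|\kappa|\delta\to\infty$. We normalise $|\mathbf b(y_1)|=1$ and pass to a subsequence on which $z(y_1)\to z_1$ and $\kappa/|\kappa|\to e^{i\varphi}$, with $\varphi\in[-\pi/3,0]$. In the variable $z$, system \eqref{system} reads
\[
\nu\,\frac{d\mathbf b}{dz}=-(b_2,\,b_3,\,zb_2)+O(|\kappa|^{-1})|\mathbf b| .
\]
A further subsequence converges locally uniformly to a non-zero solution of the limit system, that is, to
\[
\alpha_1\mathbf a(z)+\alpha_2\big(\Ai_1(\mathrm jz),\,\mathrm j\Ai(\mathrm jz),\,-\mathrm j^2\Ai'(\mathrm jz)\big)+\alpha_3(1,0,0).
\]
The points $y\leq y_1$ correspond to the ray $z=z_1+te^{i\varphi}$, $t\geq0$. We apply \eqref{cone} from $y_0$, with $R$ replaced by $|z|$. It shows that the limit has $\vartheta\to0$ as $t\to\infty$.

By \eqref{airy-asym}, in the coordinates $X/\kappa$ the first of the three solutions is dominated by $X_+$, of size $|z^{1/4}e^{-\zeta}|$. The second is dominated by $X_-$, of size $|z^{1/4}e^{\zeta}|$. The third is $(0,z,0)$. Moreover $\Re\zeta$ is non-decreasing in $t$, because its derivative $\Re(e^{i\varphi}\sqrt z)$ is the limit of $\Re\mu/|\kappa|\geq0$. Hence $|X_-|=o(|X_+|)$ forces $\alpha_2=0$, and then $|X_0|=o(|X_+|)$ forces $\alpha_3=0$. This contradiction proves the claim.

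\emph{Step 4: conclusion.} If $|z(1)|\leq R$, then $y_2=1$. As $\Psi'=U'h$ and $\Psi''=U'\Omega+U''h$, Step 3 gives \eqref{trace} after normalisation.

Let $|z(1)|>R$. If the path has crossed the disc $|z|\leq R$, then $z(y_2)\in D_c$ and $|z(y_2)|=R$. By \eqref{airy-asym} and Step 3, $\vartheta(y_2)$ is small, provided we choose first $R$ large and then $\eta'$ small. So \eqref{cone} applies again on $[y_2,1]$. With or without a crossing, $\vartheta(1)$ is small. Therefore $|Qh|=|X_0+\Theta+4g\Omega|\geq|X_+|/4$ at $y=1$, and we can normalise $\Psi'(1)=1$.

Finally, $1\leq|Q|\leq Ck^4$. On $[y_1,y_2]$ the size of $\mathbf b$ varies by a bounded factor, and $s(y_2-y_1)\leq4R^{3/2}$ by \eqref{remu}. Thus \eqref{decay} follows from \eqref{cone}.
\end{proof}

To locate the relevant values of $\lambda$, let $m=2$ if $U(1)=0$ and $m=3$ otherwise, and write
\begin{equation}\label{wall-scale}
\lambda=-ikU(1)+k^{1/m}\Lambda .
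\end{equation}
By \eqref{kappa}, $z(1)$ stays bounded as $k\to\infty$ only if $\Lambda$ does. (If $U(1)\neq0$, boundedness first gives $q(1)=O(k^{2/3})$, and hence $p\sim-ikU(1)$.) For bounded $\Lambda$ we have $z(1)-Z(\Lambda)\to0$ uniformly, where
\begin{equation}\label{Z}
Z(\Lambda)=U'(1)^{-2/3}\cdot\begin{cases}e^{i\pi/6}\,U(1)^{1/3}\Lambda&\text{if }U(1)>0,\\ i\,|U(1)|^{1/3}\Lambda&\text{if }U(1)<0,\\ e^{i\pi/3}\Lambda^{4/3}&\text{if }U(1)=0 .\end{cases}
\end{equation}
Let $\mathcal S_{\rm wall}=\{\Lambda:\Re\Lambda\geq0,\ \Ai_1(Z(\Lambda))=0\}$. By Lemma \ref{lem:airy}, this set is empty if $U(1)>0$. The largest real part of its elements is $\gamma_{\rm wall}$ if $U(1)<0$, and $\mathsf c_2U'(1)^{1/2}$ if $U(1)=0$.

\begin{prop}\label{prop:wall}
Let $\Sigma_k$ satisfy \eqref{range}.
\begin{enumerate}[(a)]
\item If the values of $\Lambda$ on $\Sigma_k$ do not accumulate at a point of $\mathcal S_{\rm wall}$ as $k\to\infty$, then $y=1$ is regular.
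\item Let $\Gamma$ be a small circle around $\Lambda_*\in\mathcal S_{\rm wall}$, and let $\beta=\theta k^{1/m}$ with $\theta$ small. If every point is regular on the image of $\Gamma$ under \eqref{wall-scale}, then this image encloses an eigenvalue of $\mathcal B_k$ for large $k$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Fix $R$. For large $k$ we have $|\Ai_1(z(1))|\geq c$ whenever $|z(1)|\leq R$. With $\eta<c/2$, the function $\Psi_1=\Psi/\Psi'(1)$ still satisfies \eqref{decay}, so $\|\Psi_1\|_{2,b}\leq k^Ne^{-b}$. The solution $\Phi$ of Lemma \ref{lem:monotone} on $[1-\delta,1]$ satisfies $|\Phi'(1)|\leq k^Ne^b\|F\|_b$. We set $R_IF=\Phi-\Phi'(1)\Psi_1$.

(b) Suppose that there is no eigenvalue inside. Then the solution of $L\Phi_\lambda=0$ with $\Phi_\lambda(0)=\Phi_\lambda'(0)=0$ and $\Phi_\lambda'(1)=1$ is holomorphic in the disc. Let $\chi$ be supported in $(1-\delta,1]$ and equal to $1$ on $[1-\delta/2,1]$. On the circle,
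\[
\Phi_\lambda=\chi\Psi_1-L^{-1}[L,\chi]\Psi_1,\qquad e^{2\beta}\|[L,\chi]\Psi_1\|_{2\beta}\leq k^Ne^{-s\delta/4}.
\]
Lemma \ref{lem:glue}(a) and the equation bound the correction and its first three derivatives. Hence $\Phi_\lambda''(1)=\Psi_1''(1)+o(1)$. Taking $R>\max_\Gamma|Z|$ in \eqref{trace}, we find that the holomorphic function $\Phi_\lambda''(1)/\kappa$ lies within $C\eta+o(1)$ of $(\Ai/\Ai_1)(Z(\Lambda))$ on $\Gamma$. The latter has a simple pole at $\Lambda_*$ and no other pole inside $\Gamma$. Integrating over $\Gamma$ gives a contradiction for small $\eta$.
\end{proof}

\subsection{Multiple zeros of the shear flow}\label{sec:zeros}

Let $a$ be a zero of order $n\geq2$, let $U\in W^{n+1,\infty}$, and put $\alpha=U^{(n)}(a)/n!$. We rescale by
\[
\ell=k^{1/(n+1)},\qquad\xi=\ell(y-a),\qquad\lambda=\ell\Lambda .
\]
The formal limit of $\ell^{-3}L$ is
\[
L_0\Phi=-\Phi'''+Q_0\Phi'-Q_0'\Phi,\qquad Q_0=\Lambda(\Lambda+i\alpha\xi^n).
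\]
It is posed on $J=\mathbb R$ if $0<a<1$. If $a=0$, it is posed on $J=[0,\infty)$ with $\Phi(0)=\Phi'(0)=0$. If $a=1$, it is posed on $J=(-\infty,0]$ with $\Phi'(0)=0$.

Let $\Re\Lambda>0$. On the half-line $\pm\xi>0$ we set $z=\varkappa|\xi|$, where $\varkappa^{n+2}=(\pm1)^ni\alpha\Lambda$ and $|\arg\varkappa|<\pi/(n+2)$. The equation $L_0\Phi=0$ becomes
\begin{equation}\label{model}
\Phi'''=(z^n+E)\Phi'-nz^{n-1}\Phi,\qquad E=\Lambda^2/\varkappa^2 .
\end{equation}
We use the classical theory of irregular singular points \cite[Theorem 19.1]{Wa65}. In each closed subsector of $|\arg z|<\pi/(n+2)$, equation \eqref{model} has a basis of solutions that behave, together with their derivatives, like
\[
z^n\qquad\text{and}\qquad z^{-5n/4}\exp\Big(\pm\int^z\sqrt{t^n+E}\,dt\Big).
\]
We call them algebraic, dominant ($+$) and recessive ($-$). Let $\mathcal S_a$ be the set of $\Lambda$ with $\Re\Lambda>0$ for which $L_0\Phi=0$ has a non-zero solution that satisfies the boundary conditions, is recessive at $-\infty$ and is polynomially bounded at $+\infty$. A condition at infinity is imposed only if $J$ has that end.

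\begin{prop}\label{prop:zero}
The set $\mathcal S_a$ is discrete in $\{\Re\Lambda>0\}$. Let $\beta=\theta\ell$ with $\theta$ small.
\begin{enumerate}[(a)]
\item If $\mathcal C\subset\{\Re\Lambda>0\}\setminus\mathcal S_a$ is compact and $\theta<\theta_0\min_{\mathcal C}\Re\Lambda$, then $a$ is regular on $\ell\,\mathcal C$.
\item Let $\Gamma$ be a small circle around $\Lambda_*\in\mathcal S_a$. If every point is regular on $\ell\,\Gamma$, then $\ell\,\Gamma$ encloses an eigenvalue of $\mathcal B_k$ for large $k$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $b>0$ and $L^2_b=L^2(J,e^{-2b\xi}d\xi)$. Let $\mathcal D_b$ be the space of functions that satisfy the boundary conditions and for which $\langle\xi\rangle^n\Phi$, $\langle\xi\rangle^n\Phi'$, $\Phi''$ and $\Phi'''$ lie in $L^2_b$. We work in the half-plane $3\theta_0\Re\Lambda>b$.

We apply Lemma \ref{lem:energy} with $k=1$, $p=\Lambda$, $W=U=\alpha\xi^n$ and $M$ large, on bounded intervals that exhaust $J$. Together with \eqref{poincare}, it shows that $\Phi\mapsto-\Phi'''+Q_0\Phi'$ is an isomorphism from $\mathcal D_b$ to $L^2_b$. The map $\Phi\mapsto Q_0'\Phi$ is compact between these spaces. For large real $\Lambda$ we may take $M=\Lambda$, and then $|W'|\leq C\Lambda^{-1/n}\rho$. This gives
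\[
\|Q_0'\Phi\|_b\leq C\Lambda^{1-1/n}\|\rho\Phi'\|_b\leq C\Lambda^{-1/n}\|-\Phi'''+Q_0\Phi'\|_b,
\]
so $L_0$ is invertible for such $\Lambda$. By the analytic Fredholm theorem, $L_0^{-1}$ is meromorphic.

A homogeneous solution lies in $L^2_b$ near $-\infty$ exactly when it is recessive, and near $+\infty$ exactly when it is polynomially bounded. Hence the poles of $L_0^{-1}$ are the points of $\mathcal S_a$. For the same reason, $L_0^{-1}F$ does not depend on $b$ if $F$ has compact support.

(a) Let $I=\{y\in[0,1]:|y-a|<\delta\}$. In the variable $\xi$, the operator $\ell^{-3}L$ has the coefficient $(\Lambda+\ell^{-1})(\Lambda+iV)$ in place of $Q_0$, where $V=\ell^nU(a+\xi/\ell)$. On $I$, Taylor's formula gives
\[
|V-\alpha\xi^n|\leq C\delta|\xi|^n,\qquad|V'-n\alpha\xi^{n-1}|\leq C\delta|\xi|^{n-1}.
\]
Thus $\mathcal P=1_I(\ell^{-3}L-L_0)$ has norm at most $C(\delta+\ell^{-1})$ from $\mathcal D_b$ to $L^2_b$. For small $\delta$ and large $k$, the series
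\begin{equation}\label{neumann}
\ell^3R_I=L_0^{-1}\sum_{j\geq0}(-\mathcal PL_0^{-1})^j=L_0^{-1}+O(\delta+\ell^{-1})
\end{equation}
converges for $b\in\{\theta,2\theta,3\theta\}$, uniformly on $\mathcal C$. It provides the local inverse.

(b) Since $L_0^{-1}$ has a pole at $\Lambda_*$, there are an integer $j\geq0$ and test functions $F(\xi)$, $G(\xi)$ with
\[
\oint_\Gamma(\Lambda-\Lambda_*)^j\langle L_0^{-1}F,G\rangle\,d\Lambda\neq0 .
\]
By \eqref{neumann}, for $\delta$ fixed small and $k$ large, this integral stays away from zero when $L_0^{-1}$ is replaced by $\ell^3R_I$. By Lemma \ref{lem:glue}(c), the same is true with $\ell^3L^{-1}$. Therefore $L^{-1}$ is not holomorphic inside $\ell\,\Gamma$.
\end{proof}

\begin{lemma}\label{lem:spectrum}
\begin{enumerate}[(a)]
\item $\mathcal S_a\neq\emptyset$ if $n$ is even and $0<a<1$, or if $n\geq3$ and $a=0$.
\item Let $n=2$. Then $\mathcal S_a=\{|\alpha|^{1/3}e^{i\operatorname{sgn}(\alpha)\pi/6}\}$ if $0<a<1$, and $\mathcal S_a=\emptyset$ if $a\in\{0,1\}$.
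\end{enumerate}
\end{lemma}
\begin{proof}
In all these cases the single substitution $z=\varkappa\xi$, with $\varkappa^{n+2}=i\alpha\Lambda$, leads to \eqref{model} on the whole of $J$. By conjugation we may assume $\alpha>0$. Then $\Lambda\mapsto E$ maps the right half-plane bijectively onto the sector $-\pi<\arg E<\pi-2\pi/(n+2)$. This sector contains $(0,\infty)$ and avoids $(-\infty,0]$.

(a) For $j\in\{1,2\}$ and $E\geq0$, let $\Phi_j=z^j+O(z^3)$ solve \eqref{model}. We claim that, if $n>j$, then $\Phi_j$ is polynomially bounded on $[0,\infty)$ for some $E>0$.

With $P=z^n+E$, the vector $Y=(\Phi_j,\Phi_j'-\Phi_j,\Phi_j''-\Phi_j)$ solves
\[
Y_1'=Y_1+Y_2,\qquad Y_2'=Y_3-Y_2,\qquad Y_3'=(P-1-P')Y_1+(P-1)Y_2 .
\]
The off-diagonal coefficients are non-negative for $z\geq n+1$, so the open positive and negative octants are invariant there. The sets
\[
\mathcal E_\pm=\{E\geq0:\ \pm Y(z)\text{ has positive components for some }z\geq n+1\}
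\]
are therefore disjoint and relatively open. If $\Phi_j$ is not polynomially bounded, the dominant asymptotics show that $E\in\mathcal E_\pm$, according to the eventual sign of $\Phi_j$.

For large $E$, the off-diagonal coefficients are non-negative for all $z\geq0$. Since $Y(0)\geq0$, we get $\Phi_j'\geq\Phi_j>0$ for $z>0$, and so $E\in\mathcal E_+$. For $E=0$ we have $\Phi_j=\sum_lc_lz^{d_l}$, where $d_l=j+l(n+2)$, $c_0=1$ and
\[
d_{l+1}(d_{l+1}-1)(d_{l+1}-2)\,c_{l+1}=(d_l-n)\,c_l .
\]
Since $d_0<n<d_1$, all $c_l$ with $l\geq1$ are negative, and so $0\in\mathcal E_-$. By connectedness, some $E>0$ lies in neither set. This proves the claim.

For this $E$, the function $\Phi_j$ has no dominant part, so it is also polynomially bounded on the ray $\arg z=\arg\varkappa$. If $a=0$, then $\Phi_2$ is the required solution. If $n$ is even, \eqref{model} is invariant under $z\mapsto-z$. Let $\mathcal F$ be recessive at $+\infty$. Then $\mathcal F(-z)=\mathcal F(z)-2\mathcal F'(0)\Phi_1(z)$ is the required solution on the whole line.

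(b) Let $\Phi$ be a solution as in the definition of $\mathcal S_a$, and put $\varphi=z\Phi''-\Phi'$. Then $\varphi$ is polynomially bounded on $\varkappa J$, and \eqref{model} gives
\[
z\varphi''-2\varphi'=z(z^2+E)\varphi .
\]
The even and odd solutions of this equation are given by Kummer functions:
\[
e^{-z^2/2}\,{}_1F_1\big(\tfrac{E-1}4;-\tfrac12;z^2\big),\qquad z^3e^{-z^2/2}\,{}_1F_1\big(\tfrac{E+5}4;\tfrac52;z^2\big).
\]
For $|\arg z|<\pi/4$, each of them grows like $e^{z^2/2}$ up to a power, unless its first parameter is a non-positive integer \cite[Section 13.7]{DLMF}. For $E\notin(-\infty,0]$, the only exception is the even solution at $E=1$.

On the whole line, the even and odd parts of $\varphi$ are both polynomially bounded, so $E=1$ or $\varphi=0$. At a wall we have $\varphi(0)=0$, so $\varphi$ is odd and hence zero. If $\varphi=0$, then $\Phi$ is a non-zero multiple of $z^2+E$. This function neither vanishes at $0$ nor decays at $-\infty$, a contradiction. Thus only $E=1$ with $0<a<1$ is possible, and it does occur by (a). Finally, $E=1$ means $\Lambda=\varkappa$, that is, $\Lambda=\alpha^{1/3}e^{i\pi/6}$.
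\end{proof}

\subsection{End of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(m,\gamma)$ be the pair in the statement. Fix $\ee>0$ and take $\beta=\theta k^{1/m}$ with $0<\theta<\theta_0\ee$. Suppose that $s\geq\ee k^{1/m}$ on $\Sigma_k$.

In case (i), every point $a<1$ is regular, by Lemmas \ref{lem:critical}(b) and \ref{lem:monotone}. In case (ii), Lemmas \ref{lem:critical}(a),(b) and \ref{lem:monotone} cover every point except the zeros of order exactly two and, if $U'(1)\neq0$, the upper wall.

At a zero $a$ of order two, Lemma \ref{lem:critical}(c) covers the range $|\lambda|\geq Rk^{1/3}$ for large $R$. Proposition \ref{prop:zero}(a) covers the remaining range, provided that $\lambda/k^{1/3}$ stays away from $\mathcal S_a$. By Lemma \ref{lem:spectrum}(b), $\mathcal S_a$ is empty at the walls. In the interior it consists of one point, with real part $\frac{\sqrt3}2|U''(a)/2|^{1/3}$. Only finitely many of these points have real part at least $\ee$, because $U''$ vanishes at any accumulation point of double zeros. If $U'(1)\neq0$, the upper wall is covered by Proposition \ref{prop:wall}(a), provided that the parameter in \eqref{wall-scale} stays away from $\mathcal S_{\rm wall}$.

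All these provisos hold on $\Sigma_k=\{s\geq(\gamma+\ee)k^{1/m},\ |\lambda|\leq C_0k^2\}$. Lemma \ref{lem:glue}(b) then gives part (a) of Definition \ref{def:growth}.

Let $\gamma>0$. Then $\gamma=\Re\Lambda_*$ for some $\Lambda_*$ in $\mathcal S_{\rm wall}$ or in one of the sets $\mathcal S_a$. Take $\ee<\gamma/2$. The provisos also hold on every sufficiently small circle around $\Lambda_*$, in the corresponding scaling. Indeed, these sets are discrete, and in case (ii) the two scalings do not interfere: $|\lambda|$ is of order $k$ in one and of order $k^{1/3}$ in the other. Propositions \ref{prop:wall}(b) and \ref{prop:zero}(b) give an eigenvalue inside the circle for all large $k$. Letting the radius tend slowly to zero, we obtain part (b) of Definition \ref{def:growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beyond}]
(i) Take $\beta=K\log k$ and $\Sigma_k=\{s\geq\beta/\theta_0,\ |\lambda|\leq C_0k^2\}$. Every point is regular, by Lemma \ref{lem:critical}(a), Lemma \ref{lem:monotone} and Proposition \ref{prop:wall}(a) with $U(1)>0$. The intervals and exponents in these three statements do not depend on $K$. For large $K$, Lemma \ref{lem:glue}(b) gives $\|S_k(t)\|\leq k^{N+2K+Kt/\theta_0}$ for large $k$. The finitely many remaining modes are bounded by $e^{Ct}$.

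(ii) There are finitely many zeros. Let $\mathcal S$ be the union of the sets $\mathcal S_a$ over the zeros of order $n$, and define
\begin{equation}\label{gamma-n}
\gamma=\sup\big(\{0\}\cup\{\Re\Lambda:\Lambda\in\mathcal S\}\big).
\end{equation}
Let $\ell=k^{1/(n+1)}$, $\beta=\theta\ell$ with $\theta<\theta_0\ee$, and $s\geq\ee\ell$. Points that are not multiple zeros are regular as in (i). Zeros of order larger than $n$ are regular by Lemma \ref{lem:critical}(c). Zeros of order $n$ are regular for $|\lambda|\geq R\ell$ by the same lemma. They are regular on the remaining range, away from $\ell\mathcal S$, by Proposition \ref{prop:zero}(a).

By Proposition \ref{prop:zero}(b), every $\Lambda_*\in\mathcal S$ is a limit of rescaled eigenvalues $\lambda_k/\ell$. By Lemma \ref{lem:glue}(a), there are no eigenvalues with $s\geq\ee\ell$ and $R\ell\leq|\lambda|\leq C_0k^2$. Hence $\mathcal S\cap\{\Re\Lambda\geq2\ee\}$ is bounded, and thus finite, so the supremum in \eqref{gamma-n} is attained. Both parts of Definition \ref{def:growth} now follow as before. The positivity of $\gamma$ is Lemma \ref{lem:spectrum}(a).
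\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cauchy}]
Part (i) follows from Definition \ref{def:growth}(a). Let $E_k$ be a unit eigenvector for $\lambda_k$. For large $k>0$ we take $X_k(0)=e^{-\sigma k^{1/m}}E_k$ in (ii), and $X_k(0)=e^{-k^{1/m}/\log k}E_k$ in (iii). We set $X_{-k}(0)=\overline{X_k(0)}$ and let the other modes vanish. Then $k^{-1/m}\log\|X_k(t)\|$ tends to $\gamma t-\sigma$ in the first case and to $\gamma t$ in the second.
\end{proof}

\section{Conclusion and remarks on degenerate zeros}

Theorem \ref{thm:main} decides, for every $U\in W^{3,\infty}$, whether \eqref{LHP} is well-posed in the Gevrey class 3 and for how long. Together with Theorem \ref{thm:beyond}, it gives the optimal class for every smooth flow whose multiple zeros are interior and of finite even order. In particular, if all zeros are simple, there are exactly three possibilities: the class 2, the class 3, or a finite loss of derivatives.

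We do not obtain the optimal index of every analytic flow. In Theorem \ref{thm:beyond}(ii), the class $n+1$ is always sufficient, but we have not proved it optimal when each zero of order $n$ is of one of the following kinds: an interior zero of odd order, a multiple zero at $y=1$, or a double zero at $y=0$. For $n\geq3$, optimality would follow from $\mathcal S_a\neq\emptyset$, which is a question about the model equation \eqref{model} alone. For double zeros at a wall, Lemma \ref{lem:spectrum} shows that $\mathcal S_a$ is empty, so a finer scale would have to be examined. We also leave open whether the loss of derivatives in Theorem \ref{thm:beyond}(i) must grow with time.

\end{document}
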